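\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\Energy{\mathcal{E}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Additive energy of regular measures]{A short proof of the additive energy bounds for regular measures in one and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short, self-contained argument for both theorems of Cladek and Tao on the additive energy of Ahlfors--David regular measures. It uses no inverse theorem, and the power saving it produces is polynomial in the regularity constant in every dimension.
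\end{abstract}

\keywords{Additive energy, Ahlfors--David regular sets, concentration functions.}

\maketitle

\section{Introduction}

A regular measure of non-integer dimension has less additive energy, by a power of the scale, than its dimension alone would permit. The purpose of this note is to give an elementary proof of this fact. We start with two definitions, in which $B(x,t)$ is the closed Euclidean ball.

\begin{definition}[Regularity]
Let $0<\delta<d$, $0<\alpha<1$ and $C\geq1$. We call a non-empty closed set $X\subset\R^d$ \emph{$\delta$-regular on scales $[\alpha,1]$ with constant $C$} if it carries a Radon measure $\mu$, with $\mu(\R^d\setminus X)=0$, such that for every $t\in[\alpha,1]$
\[
\mu(B(x,t))\leq Ct^\delta\quad(x\in\R^d),\qquad
\mu(B(x,t))\geq C^{-1}t^\delta\quad(x\in X).
\]
Any such $\mu$ is an \emph{associated measure}.
\end{definition}

\begin{definition}[Energy]
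The \emph{additive energy} of $\mu$ at scale $r>0$ is
\[
\Energy(\mu,r)\coloneqq\mu^4\bigl(\{(x_1,x_2,x_3,x_4):|x_1+x_2-x_3-x_4|\leq r\}\bigr).
\]
\end{definition}

Suppose that $X\subset B(0,1)$. Fixing $x_1,x_2,x_3$ confines $x_4$ to a ball of radius $r$, so $\Energy(\mu,r)\leq C^4r^\delta$ for $\alpha\leq r\leq1$. For integer $\delta$, a flat disk shows that this exponent is best possible. Dyatlov and Zahl \cite{DZ} improved it when $d=1$ and $0<\delta<1$, and Cladek and Tao then obtained the following.

\begin{theorem}[Cladek--Tao]\label{ct}\cite[Theorems 1.4 and 1.5]{CT}
Let $0<\delta<d$ be a non-integer, let $X\subset B(0,1)$ be $\delta$-regular on scales $[\alpha,1]$ with constant $C>1$, and let $\mu$ be an associated measure. Then $\Energy(\mu,r)\lesssim_{C,\delta,d}r^{\delta+\beta}$ for $\alpha\leq r<1$, with
\[
\beta=\exp\bigl(-O_{\delta,d}(1+\log^{O_{\delta,d}(1)}C)\bigr).
\]
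If $d=1$ and $X\subset[0,1]$, one may take $\beta=c\min(\delta,1-\delta)C^{-25}$ for an absolute constant $c>0$.
\end{theorem}

The two assertions have different proofs in \cite{CT}. On the line, the argument is a combinatorial study of the left edges of $X$ in a $K$-adic mesh. In higher dimensions it combines the Balog--Szemer\'edi--Gowers theorem, Sanders' Bogolyubov--Ruzsa theorem and an induction on $d$. Both assertions are contained in the result proved here.

\begin{theorem}[Polynomial energy bounds in all dimensions]\label{main}
Let $0<\delta<d$ be a non-integer, and write $\|\delta\|\coloneqq\dist(\delta,\Z)$. Let $X\subset B(0,1)$ be $\delta$-regular on scales $[\alpha,1]$ with constant $C\geq1$, and let $\mu$ be an associated measure. Then
\[
\Energy(\mu,r)\lesssim_d C^4r^{\delta+\beta}\qquad(\alpha\leq r\leq1),
\]
where one may take
\begin{itemize}
\item[(i)] $\beta=(2C)^{-K_d/\|\delta\|}$, with $K_d$ depending only on $d$;
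\item[(ii)] $\beta=c\min(\delta,1-\delta)C^{-19}$ when $d=1$, with $c>0$ absolute.
\end{itemize}
\end{theorem}

Other approaches to such estimates go through inverse theorems. Non-quantitative forms of Theorem \ref{ct} follow from the work of Rossi and Shmerkin \cite{RS} on the line, and of Shmerkin \cite[\S4.3]{Sh} in $\R^d$. When $d=1$, an example in \cite[\S6.8.3]{DZ} shows that $\beta$ can be as small as $O(1/\log C)$. Using Freiman's theorem, Tyrrell \cite{Ty} attained this order for sumsets when $\delta<1$, and unpublished work of Murphy (see \cite[\S1.3]{Ty}) nearly attains it for the energy on the line. Our method does not reach that order in $C$. We do not know of an earlier polynomial bound when $\delta>1$.

The idea is to add many random points of $X$ rather than three. Let $S_k$ be an alternating sum of $2k$ independent such points. By H\"older's inequality, it is enough to show that a translate of $S_k$ falls within $r$ of $X$ with probability at most a power of $r$. Reveal the position of every summand to accuracy $s$, and put $m=\lceil\delta\rceil$. Since $\delta>m-1$, the remaining randomness spreads $S_k$ in at least $m$ directions, over a distance of about $\sqrt{k}s$. Since $\delta<m$, the set $X$ is too thin to catch more than half of such a distribution. We therefore gain a factor of $2$ in each block of scales, and these gains multiply.

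Several ingredients are borrowed. The closest precedent is Hochman's analysis of high convolution powers \cite{Ho1,Ho2}, which conditions on small cells and applies the Berry--Esseen theorem. This is also what underlies \cite{Sh}, where the Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa theorems provide the passage to many summands. We need only an upper bound on a concentration function, and we obtain it by the Fourier method of Esseen \cite{Es} and Hal\'asz \cite{Ha}. The use of regularity to force a little cancellation in \eqref{gap} is in the spirit of Dyatlov and Jin \cite{DJ}. The plan of iterating a slight gain is that of \cite{DZ,CT}, although our iteration is closer to the familiar proof that porous sets have small neighborhoods. No result from these papers is assumed below.

\subsection{Notation}
We write $a\lesssim b$ or $a=O(b)$ if $|a|$ is at most a constant times $b$. From now on, such constants depend only on $d$. The closed $t$-neighborhood of a set $E$ is $E_t$, and $\hat\nu(\xi)\coloneqq\int e^{-i\xi\cdot x}\,d\nu(x)$.

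\section{Obtaining a slight gain}

Fix $X$ and $\mu$ as in Theorem \ref{main}, and note that $0<\mu(X)\leq C$. Let $x_1,x_2,\dots$ be independent random points with law $\mu/\mu(X)$, and set
\[
S_j\coloneqq(x_1-x_2)+\dots+(x_{2j-1}-x_{2j}),\qquad S_0\coloneqq0.
\]
Put $L\coloneqq AC^2$, where $A$ is a sufficiently large constant depending only on $d$. The implied constants in this section do not depend on $A$. We choose a ratio $\rho$ and an integer $k$ in one of two ways.
\begin{itemize}
\item[(I)] For any $d$ and $\delta$, let $m\coloneqq\lceil\delta\rceil$ and $\theta\coloneqq\delta-m+1\in(0,1)$, and take
\[
\rho\coloneqq L^{-1/\theta},\qquad k\coloneqq\bigl\lceil(L\rho^{-\delta})^{2/(1-\theta)}\bigr\rceil.
\]
\item[(II)] For $d=1$ and $\delta\geq1/2$, take $\rho\coloneqq L^{-6/(1-\delta)}$ and $k\coloneqq\lceil L^9\rceil$.
\end{itemize}
Choice (II) is needed only to keep part (ii) of Theorem \ref{main} uniform as $\delta\to1$.

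\begin{proposition}[Slight gain]\label{gain}
With either choice, for all $y\in\R^d$ and $2\alpha\rho^{-2}\leq s\leq1$,
\[
\P(y+S_k\in X_{\rho s})\leq\tfrac12\,\P(y+S_k\in X_{5ks}).
\]
\end{proposition}

We first record a covering bound. Since $\mu(X)\leq C$, the estimate $\mu(B(x,t))\leq Ct^\delta$ holds for all $t\geq\alpha$. Hence, for $x\in\R^d$, $2\alpha\leq t\leq1$ and $R\geq t$,
\begin{equation}\label{cover}
X\cap B(x,R)\text{ is covered by }O\bigl(C^2(R/t)^\delta\bigr)\text{ balls of radius }t.
\end{equation}
Indeed, take a maximal subset of $X\cap B(x,R)$ with mutual distances greater than $t$. The balls of radius $t/2$ about its points are disjoint, lie in $B(x,2R)$, and each have measure at least $C^{-1}(t/2)^\delta$.

Now fix $s$ as in the proposition. Take a maximal set $Z\subset X$ with mutual distances greater than $s$, and assign each point of $X$ to a nearest point of $Z$, breaking ties by a fixed ordering. This partitions $X$ into finitely many \emph{cells} $Q_z$ with
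\[
X\cap B(z,s/2)\subset Q_z\subset B(z,s),
\]
so that $\mu(Q_z)\geq C^{-1}(s/2)^\delta$. A \emph{component} is the law $\nu$ of $(x_1-z)/s$ conditioned on $x_1\in Q_z$, for some $z\in Z$. It is a probability measure on $B(0,1)$. For $\rho^2\leq t\leq1$ it satisfies
\begin{equation}\label{frostman}
\nu(B(x,t))\lesssim C^2t^\delta\qquad(x\in\R^d),
\end{equation}
and by \eqref{cover} its support is covered by $O(C^2t^{-\delta})$ balls of radius $t$.

\begin{lemma}[A Fourier moment]\label{moment}
With either choice of $\rho$ and $k$, every component $\nu$ satisfies
\begin{equation}\label{mom}
\int_{|\xi|\leq1/\rho}|\hat\nu(\xi)|^{2k}\,d\xi\lesssim\frac{\rho^{\delta-d}}{Lk^{\delta/2}}.
\end{equation}
\end{lemma}

\begin{proof}[Proof for choice (I)]
If $V$ is an affine subspace of dimension at most $m-1$, then $V_\rho\cap B(0,1)$ is covered by $O(\rho^{1-m})$ balls of radius $\rho$. By \eqref{frostman} we have $\nu(V_\rho)\lesssim C^2\rho^\theta=1/A$, and so $\nu(V_\rho)\leq1/(2d)$.

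Let $u_0,\dots,u_m$ be independent with law $\nu$, and put $v_j\coloneqq u_j-u_0$. Let $G$ be the event that, for each $1\leq j\leq m$, the vector $v_j$ is at distance more than $\rho$ from the span of $v_1,\dots,v_{j-1}$. Revealing the $u_j$ one at a time, we see that $\P(G)\geq1/2$. Since $|\hat\nu(\xi)|^2=\E\cos(\xi\cdot v_j)$ for each $1\leq j\leq m$, it follows that
\[
1-|\hat\nu(\xi)|^2\geq\frac1{2m}\,\E\Bigl[\sum_{j=1}^m\bigl(1-\cos(\xi\cdot v_j)\bigr)\Bigm|G\Bigr].
\]
Put $g(u)\coloneqq\exp(-\frac{k}{2m}(1-\cos u))$. By Jensen's inequality,
\begin{equation}\label{jensen}
|\hat\nu(\xi)|^{2k}\leq e^{-k(1-|\hat\nu(\xi)|^2)}\leq\E\Bigl[\prod_{j=1}^mg(\xi\cdot v_j)\Bigm|G\Bigr].
\end{equation}
The function $g$ is $2\pi$-periodic, and $1-\cos u\gtrsim u^2$ on $[-\pi,\pi]$. So the average of $g$ over any interval of length at least $2$ is $O(k^{-1/2})$.

Fix an outcome in $G$. By Gram--Schmidt, there are orthonormal coordinates in which $\xi\cdot v_j$ equals $a_j\xi_j$ plus a linear function of $\xi_1,\dots,\xi_{j-1}$, where $a_j>\rho$. As $\xi_j$ runs over $[-1/\rho,1/\rho]$, the quantity $\xi\cdot v_j$ therefore runs over an interval of length at least $2$. Integrating in $\xi_d,\dots,\xi_1$ in that order gives
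\[
\int_{[-1/\rho,1/\rho]^d}\prod_{j=1}^mg(\xi\cdot v_j)\,d\xi\lesssim\rho^{-d}k^{-m/2}.
\]
By \eqref{jensen}, the left side of \eqref{mom} obeys the same bound. This suffices, because $k^{(m-\delta)/2}=k^{(1-\theta)/2}\geq L\rho^{-\delta}$.
\end{proof}

\begin{proof}[Proof for choice (II)]
Here $\rho^{\delta-1}=L^6$ and $k^{\delta/2}\lesssim L^5$, so it is enough to show that the integral is $O(1)$. Let $\eps\coloneqq L^{-4}$, so that $\eps\geq\rho$. We claim that
\begin{equation}\label{gap}
|\hat\nu(\xi)|\leq1-\eps^2/5\qquad(1\leq|\xi|\leq1/\rho).
\end{equation}
Choose a phase $\phi$ with $|\hat\nu(\xi)|=\int\cos(\xi x-\phi)\,d\nu(x)$. The set
\[
E\coloneqq\{x:\dist(\xi x-\phi,2\pi\Z)\leq\eps\}
\]
consists of intervals of radius $\eps/|\xi|\geq\rho^2$, with centers $2\pi/|\xi|$ apart. The support of $\nu$ is covered by $O(C^2|\xi|^\delta)$ intervals of radius $1/|\xi|$, and each of these meets at most one interval of $E$. By \eqref{frostman},
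\[
\nu(E)\lesssim C^2|\xi|^\delta\cdot C^2(\eps/|\xi|)^\delta\leq C^4\eps^{1/2}=A^{-2}.
\]
Thus $\nu(E)\leq1/2$, and $|\hat\nu(\xi)|\leq\frac12(1+\cos\eps)\leq1-\eps^2/5$, as claimed.

Next let $h(x)\coloneqq\nu(B(x,\rho))$. Then $\|h\|_2^2\leq\|h\|_1\|h\|_\infty\lesssim C^2\rho^{1+\delta}$, while $|\hat h(\xi)|\geq\rho|\hat\nu(\xi)|$ for $|\xi|\leq1/\rho$. By Plancherel's theorem,
\[
\int_{|\xi|\leq1/\rho}|\hat\nu(\xi)|^2\,d\xi\lesssim C^2\rho^{\delta-1}\leq L^7.
\]
Using $|\hat\nu|\leq1$ on $[-1,1]$ and \eqref{gap} elsewhere, we bound the integral in \eqref{mom} by
\[
2+O\bigl(L^7(1-\eps^2/5)^{2k-2}\bigr)\leq2+O(L^7e^{-L/5})=O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{gain}]
Condition on the cells containing $x_1,\dots,x_{2k}$, and write $\P'$ for the conditional probability. Then
\[
y+S_k=y'+sW,\qquad W=(w_1-w_2)+\dots+(w_{2k-1}-w_{2k}),
\]
where $y'$ is a fixed vector and the $w_j$ are independent, with laws $\nu_j$ that are components. We claim that
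\begin{equation}\label{half}
\P'(y+S_k\in X_{\rho s})\leq1/2.
\end{equation}

Take a Schwartz function $\psi\geq1_{B(0,2)}$ with $\hat\psi$ supported in $B(0,1)$. Applying Fourier inversion to $\psi((W-x)/\rho)$ gives Esseen's inequality, which is the first step in
\[
\P'(W\in B(x,2\rho))\lesssim\rho^d\int_{|\xi|\leq1/\rho}\prod_{j=1}^{2k}|\hat\nu_j(\xi)|\,d\xi\lesssim\frac{\rho^\delta}{Lk^{\delta/2}}\qquad(x\in\R^d).
\]
The second step is H\"older's inequality and Lemma \ref{moment}.

Let $b$ be the conditional mean of $y+S_k$. The total variance of $W$ is at most $2k$, so by Chebyshev's inequality $y+S_k$ lies outside $B(b,3\sqrt{k}s)$ with probability at most $2/9$. Applying \eqref{cover} with $R=4\sqrt{k}s$ and $t=\rho s$, we can cover $X_{\rho s}\cap B(b,3\sqrt{k}s)$ by $O(C^2k^{\delta/2}\rho^{-\delta})$ balls of radius $2\rho s$. Therefore
\[
\P'(y+S_k\in X_{\rho s})\leq\frac29+O\Bigl(\frac{C^2}{L}\Bigr)=\frac29+O\Bigl(\frac1A\Bigr),
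\]
which proves \eqref{half}.

Finally, $|W|\leq2k$, so any two possible values of $y+S_k$ differ by at most $4ks$. If the probability in \eqref{half} is non-zero, it follows that $\P'(y+S_k\in X_{5ks})=1$. In all cases, then,
\[
\P'(y+S_k\in X_{\rho s})\leq\tfrac12\,\P'(y+S_k\in X_{5ks}),
\]
and averaging over the cells finishes the proof.
\end{proof}

\section{Induction on scales}

Since Proposition \ref{gain} compares one random variable with two neighborhoods of the same set, it can be iterated without loss. Put $\Lambda\coloneqq5k/\rho$ and $\gamma\coloneqq\log2/\log\Lambda$.

\begin{proposition}[Power gain]\label{power}
For all $y\in\R^d$ and $\alpha\leq r\leq1$, we have $\P(y+S_k\in X_r)\leq4r^\gamma$.
\end{proposition}

\begin{proof}
Write $p(t)\coloneqq\P(y+S_k\in X_t)$. Proposition \ref{gain} says that $p(t)\leq\frac12p(\Lambda t)$ for $2\alpha/\rho\leq t\leq\rho$. Let $n\geq0$ be the largest integer with $\Lambda^nr\leq1$. The scales $t=\Lambda^jr$ with $1\leq j\leq n-1$ all lie in the permitted range, so
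\[
p(r)\leq p(\Lambda r)\leq2^{1-n}=4\Lambda^{-(n+1)\gamma}\leq4r^\gamma.\qedhere
\]
\end{proof}

\section{From random sums to additive energy}

We now prove Theorem \ref{main}. Fix $\alpha\leq r\leq1$ and let $f(y)\coloneqq\mu(B(y,r))$. This function vanishes outside $X_r$, and
\[
\|f\|_\infty\leq Cr^\delta,\qquad\|f\|_1\lesssim Cr^d.
\]
For $j\geq0$, Plancherel's theorem gives
\[
I_j\coloneqq\E\int f(y)f(y+S_j)\,dy=(2\pi)^{-d}\int|\hat f(\xi)|^2\,\Bigl|\frac{\hat\mu(\xi)}{\mu(X)}\Bigr|^{2j}\,d\xi.
\]
The first expression shows that $I_0\leq\|f\|_1\|f\|_\infty$ and, by Proposition \ref{power}, that $I_k\leq4r^\gamma\|f\|_1\|f\|_\infty$. Applying H\"older's inequality to the second, we get
\begin{equation}\label{holder}
I_1\leq I_0^{1-1/k}I_k^{1/k}\lesssim C^2r^{d+\delta+\gamma/k}.
\end{equation}

Two balls of radius $r$ whose centers are within $r$ of each other overlap in a set of volume $\gtrsim r^d$. So for every $w\in\R^d$,
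\begin{align*}
\int f(y)f(y+w)\,dy&=\iint|B(u,r)\cap B(v-w,r)|\,d\mu(u)\,d\mu(v)\\
&\gtrsim r^d\,\mu^2\bigl(\{(u,v):|u-v+w|\leq r\}\bigr).
\end{align*}
Taking $w=S_1$ and averaging, we find that $I_1\gtrsim r^d\mu(X)^{-2}\Energy(\mu,r)$. Together with \eqref{holder}, this gives
\[
\Energy(\mu,r)\lesssim C^4r^{\delta+\beta_0},\qquad\beta_0\coloneqq\frac\gamma k=\frac{\log2}{k\log(5k/\rho)}.
\]

It remains to estimate $\beta_0$, recalling that $L=AC^2$ and that $A$ is now a fixed constant depending only on $d$. With choice (I), both $k$ and $1/\rho$ are at most $L^{O(1/(\theta(1-\theta)))}$. Since $\theta(1-\theta)\geq\|\delta\|/2$, we obtain $\beta_0\geq(2C)^{-O(1/\|\delta\|)}$, which is part (i).

For part (ii), let $d=1$. If $\delta\leq1/2$ we use choice (I), which reads $\rho=L^{-1/\delta}$ and $k=\lceil L^{4/(1-\delta)}\rceil\leq2L^8$. If $\delta>1/2$ we use choice (II). In both cases $k\leq2L^9$ and $\log(5k/\rho)\lesssim(\log L)/\min(\delta,1-\delta)$, so
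\[
\beta_0\gtrsim\frac{\min(\delta,1-\delta)}{L^9\log L}\gtrsim\min(\delta,1-\delta)\,C^{-19}.
\]
This completes the proof of Theorem \ref{main}. \qed

\end{document}
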